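\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bbP{\mathbb P}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\one{\mathbf 1}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\Re{\mathop{\mathrm{Re}}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Domains of attraction and sharp convergence rates\\ for a coarsening model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the mean-field equation of a one-dimensional coarsening process driven by the shortest interval. We prove that the rescaled density of lengths converges in $L^1$ to a given self-similar profile if and only if the truncated mean of the initial density varies regularly with the corresponding index. For the profile with finite mean we determine the speed of convergence in the weighted spaces $L^p_\gamma\subset L^1$, $1\le p<\infty$. On every scale that is at most exponential, the distance to the profile decays exactly as fast as an explicit functional of the initial tail. We also characterize subexponential rates in terms of the minimal length, and we find the exact, doubly exponential, order of convergence for compactly supported data.
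\end{abstract}

\section{Introduction}

A system with two stable phases that is cooled rapidly breaks up into many small domains, which then disappear one after another to the benefit of the larger ones. After a while, the statistics of the domain sizes usually depends on time only through a change of scale. Two questions arise for any model of this phenomenon. Which initial distributions lead to a given scaling form, and how long does it take for that form to emerge?

The model studied here comes from the one-dimensional Allen-Cahn equation, whose domain walls attract each other with a force that is exponentially small in their distance. To a first approximation only the shortest domain moves, and it fuses with the two adjacent ones \cite{NaK86,CaP92,BDG94}. More generally, let the shortest interval fuse with $j$ randomly chosen intervals with probability $p_j$, where $1\le j\le N$, and put
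\[
 Q(u)=\sum_{j=1}^Np_ju^j,\qquad Q[\rho]=\sum_{j=1}^Np_j\rho^{*j},\qquad q=Q'(1).
\]
The Allen-Cahn case is $Q(u)=u^2$. If the minimal length $t\ge1$ is used as time, the probability density $\rho_t$ of the lengths is supported in $[t,\infty)$ and solves $\partial_t\rho_t(x)=\rho_t(t)\,Q[\rho_t](x-t)$. In the similarity variables $\tau=\log t$ and $\eta(\tau,y)=t\rho_t(ty)$, this equation reads
\begin{equation}\label{eq:eta}
 \partial_\tau\eta=\partial_y(y\eta)+\eta(\tau,1)\,Q[\eta](y-1)\quad\text{for }y\ge1,
 \qquad \eta(0)=\eta_0 .
\end{equation}
Gallay and Mielke \cite{GaM03} showed that \eqref{eq:eta} defines a semiflow on the set $\bbP$ of probability densities on $[1,\infty)$, and that the steady states form a family $\eta^*_\theta$, $0<\theta\le1$. The profile $\eta^*_1$ decays exponentially, and the other ones decay like $y^{-1-\theta}$.

The aim of this paper is to answer both questions in norm topologies, by conditions that are necessary as well as sufficient. These conditions involve the tail and the truncated mean of the initial density,
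\[
 H(x)=\int_x^\infty\eta_0(y)\dd y,\qquad m(x)=\int_0^xH(y)\dd y .
\]
We use the spaces $L^p_\gamma$ with norm $\|f\|_{p,\gamma}=\|y^\gamma f\|_{L^p(1,\infty)}$, always assuming that
\begin{equation}\label{eq:pg}
 1\le p<\infty\ \text{ and }\ \gamma>1-1/p,\qquad\text{or}\qquad (p,\gamma)=(1,0).
\end{equation}
This means that $L^p_\gamma\hookrightarrow L^1$. Throughout, $t=\e^\tau$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

In Section~\ref{s:dom} we prove that, for all $\eta_0\in\bbP$ and $\theta\in(0,1]$,
\[
 \|\eta(\tau)-\eta^*_\theta\|_1\to0\quad\Longleftrightarrow\quad
 m\text{ is regularly varying with index }1-\theta .
\]

Section~\ref{s:rate} contains our main result, Theorem~\ref{thm:main}. For arbitrary $\eta_0\in\bbP\cap L^p_\gamma$, it compares the distance $\Delta(t)=\|\eta(\tau)-\eta^*_1\|_{p,\gamma}$ with the explicit quantity
\begin{equation}\label{eq:E}
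 \cE(t)=\|t\eta_0(t\,\cdot)\|_{p,\gamma}+\frac t{m(t)}
 \Bigl(\sum_{j=1}^\infty\Bigl(j^\gamma\int_{jt}^{(j+1)t}\eta_0(x)\dd x\Bigr)^p\Bigr)^{1/p}.
\end{equation}
We show that $\Delta\to0$ if and only if $\cE\to0$. If $r(t)\to0$ and $r(s)\asymp r(t)$ for $t\le s\le2t$, then
\[
 \Delta=\cO(r)\ \Longleftrightarrow\ \cE=\cO(r),\qquad\text{and}\qquad
 \cE\asymp r\ \Longrightarrow\ \Delta\asymp r .
\]
In $L^1$ one has simply $\cE(t)\asymp tH(t)/m(t)$. No finite mean is required. As a special case we obtain
\begin{equation}\label{eq:L2}
 \|\eta(\tau)-\eta^*_1\|_{2,\gamma}=o\bigl(\e^{-(\gamma-3/2)\tau}\bigr)
 \quad\text{for all }\eta_0\in\bbP\cap L^2_\gamma,\quad\gamma\ge3/2,
\end{equation}
where neither the right-hand side nor the range of $\gamma$ can be improved.

Finally, Section~\ref{s:fast} deals with faster convergence. We characterize the data for which the $L^1$ distance is $\cO(r)$ when $r$ is a subexponential function such as $\exp(-t^a)$, $0<a<1$. The same theorem characterizes the rates $t^{-a}$, $0<a\le\theta$, for the profiles with $\theta<1$. For compactly supported data and $Q(u)=u^2$ we find
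\[
 \|\eta(\tau)-\eta^*_1\|_{p,\gamma}\asymp\exp\bigl(-\lambda\e^\tau-\tau/p\bigr)
 \quad\text{as }\tau\to\infty,
\]
where $\lambda>0$ is read off from the Laplace transform of $\eta_0$. A similar formula holds for every $Q$.

We end this introduction with a comparison with earlier work. The mathematical study of the model began with Carr and Pego \cite{CaP92}. Everything below rests on the linearizing transformation of \cite{GaM03}. The main theorem of that paper (Theorem~5.5) assumes $\eta_0\in L^2_\gamma$ with $\gamma>3/2$. It gives the bound $\cO(\e^{-(\gamma-3/2)\tau})$ in the weaker norm of $L^2_{\gamma-1}$, and in $L^2_\gamma$ the same bound with an extra factor $1+\tau$ if $\gamma\ge2$. Both statements follow from \eqref{eq:L2}. It is also suggested there that compactly supported data should converge faster than exponentially. Menon, Niethammer and Pego \cite{MNP10} proved that regular variation is necessary and sufficient for \emph{weak} convergence, allowing measures as data and power series $Q$. Weak limit theorems for related spatial models are in \cite{FMRT12}. Thus the condition in Section~\ref{s:dom} is that of \cite{MNP10}, and what is new is that it implies convergence in norm. We know of no earlier characterization of the rates for this model; for Smoluchowski's equation, rates were obtained in \cite{CMM10,Sr11}.

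Several of our tools come from probability theory. The trace of the solution is a generalized harmonic renewal density \cite{GOT82,Gr87}. The splitting of a density used in Section~\ref{s:dom} is borrowed from local limit theorems in $L^1$, which go back to Prokhorov \cite{Pr52}. Section~\ref{s:fast} applies Banach algebra and residue methods that are classical for renewal measures with finite mean \cite{CNW73,Gr87,St65}. For $\theta<1$ we work in $L^1$ only, so our results do not contain the weighted $L^2$ estimate of \cite[Theorem~5.7]{GaM03}.

\section{The coarsening equation and its trace}

All functions are extended by zero to $\R$. We write $\delta$ for the Dirac mass at the origin, $T_sf=f(\cdot-s)$, $\wt f(z)=\int\e^{-zx}f(x)\dd x$ and $\wh f(\xi)=\wt f(\ii\xi)$. If $f$ is locally integrable and supported in $[1,\infty)$, and $F(u)=\sum F_ju^j$ is a power series, then $F[f]=\sum F_jf^{*j}$ is a locally finite sum, with $f^{*0}=\delta$. This operation respects products and compositions of series. Let
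\[
 \phi(u)=\int_0^u\frac{\mathrm dv}{1-Q(v)},\qquad \psi=\phi^{-1},\qquad
 \chi(u)=\frac{\e^{-q\phi(u)}}{1-u}.
\]
Since $\chi'/\chi=1/(1-u)-q/(1-Q(u))$ has a removable singularity at $u=1$, the function $\chi$ is analytic and has no zero in a neighborhood of $\{|u|<1\}\cup\{1\}$. For $y\ge1$ we put $w^*(y)=1/y$ and $(S_\tau f)(y)=tf(ty)$.

We shall use the following results of \cite{GaM03}: Theorem~3.3, Propositions~3.4 and~4.3, Lemma~4.5 and Theorem~4.6, in the numbering of the arXiv version.

\begin{proposition}[Gallay and Mielke]\label{prop:GM}\mbox{}\\
{\bf a)} For $\eta_0\in\bbP$, equation \eqref{eq:eta} has a unique mild solution $\eta\in C^0([0,\infty),\bbP)$. It is continuous in $L^p_\gamma$ if $\eta_0\in L^p_\gamma$. With the trace $\alpha=\phi[\eta_0]\ge0$, one has
\begin{equation}\label{eq:GM}
 \rho_t=\one_{[t,\infty)}\Bigl(\eta_0+\int_1^t\alpha(s)T_sQ[\rho_s]\dd s\Bigr),
 \qquad \phi[\rho_t]=\one_{[t,\infty)}\alpha .
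\end{equation}
{\bf b)} For $0<\theta\le1$, the function $\eta^*_\theta=\psi[\frac\theta qw^*]$ is a steady state in $\bbP$. If $\theta<1$ then $\eta^*_\theta(y)\asymp y^{-1-\theta}$, while $\eta^*_1(y)\le C\e^{-cy}$ for some $c>0$.\\
{\bf c)} One has $\psi(w)=\Psi(1-\e^{-qw})$, where $\Psi$ is a power series with nonnegative coefficients and radius of convergence $R>1$.
\end{proposition}

Since $\phi(u)=u+\cO(u^2)$, we have $\alpha=\rho_t$ on $[t,2t]$. As $T_sQ[\rho_s]$ is supported in $[2s,\infty)$, it follows that
\begin{equation}\label{eq:duh}
 \int_t^{2t}\alpha\le1,\qquad
 \rho_t+\one_{[1,t)}\alpha=\eta_0+\int_1^t\alpha(s)T_sQ[\rho_s]\dd s .
\end{equation}
Given $\theta$, we set $d=\alpha-\frac\theta qw^*$. Then, for every $Y>1$,
\begin{equation}\label{eq:loc}
 \int_1^2|\eta(\tau)-\eta^*_\theta|=\int_t^{2t}|d|,\qquad
 \int_1^Y|\eta(\tau)-\eta^*_\theta|\le C_Y\int_t^{Yt}|d| .
\end{equation}
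Indeed, on $[1,Y]$ the function $\eta(\tau)=\psi[S_\tau\alpha]$ is a fixed convolution polynomial in $S_\tau\alpha=\frac\theta qw^*+S_\tau d$, and $S_\tau\alpha$ is bounded in $L^1(1,Y)$.

We next introduce
\[
 G=Q[\eta_0],\qquad U=\sum_{n=0}^\infty G^{*n},\qquad h(x)=qx\alpha(x),\qquad
 \nu(t)=\exp\Bigl(q\int_1^t\alpha\Bigr).
\]
Differentiating $\wt\alpha=\phi(\wt\eta_0)$, we express the trace through the renewal measure $U$:
\begin{equation}\label{eq:ren}
 \wt h=-\frac{q\,\wt\eta_0'}{1-\wt G},\qquad\text{that is,}\qquad h=q\,(x\eta_0)*U .
\end{equation}

\begin{lemma}\label{lem:basic}
For $1\le t\le x$ we have
\[
 U([0,t])\le\frac{Ct}{m(t)},\qquad \nu(t)\asymp\frac t{m(t)},\qquad
 \int_x^\infty\rho_t\le C\,\frac{\nu(t)}{\nu(x)} .
\]
\end{lemma}

\begin{proof}
We have $1-\wt\eta_0(1/t)\asymp\int\min(1,y/t)\eta_0(y)\dd y=m(t)/t$. The first claim follows from $U([0,t])\le\e/(1-\wt G(1/t))$ and $\wt G\le\wt\eta_0$. Summing the first bound in \eqref{eq:duh} over dyadic intervals gives
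\[
 \int_1^t\frac yt\,\alpha(y)\dd y+\int_t^\infty\e^{-y/t}\alpha(y)\dd y\le C .
\]
Hence $1/\nu(t)\asymp\e^{-q\wt\alpha(1/t)}\asymp1-\wt\eta_0(1/t)$, because $\chi\asymp1$ on $[0,1]$. In the same way, by \eqref{eq:GM},
\[
 \int_x^\infty\rho_t\le C\bigl(1-\wt\rho_t(1/x)\bigr)
 \le C\exp\Bigl(-q\int_t^x\e^{-y/x}\alpha(y)\dd y\Bigr)\le C\,\frac{\nu(t)}{\nu(x)} .\qedhere
\]
\end{proof}

\section{Domains of attraction of the steady states}\label{s:dom}

Recall that $m$ is regularly varying with index $1-\theta$ if
\begin{equation}\label{eq:RV}
 \lim_{t\to\infty}m(ty)/m(t)=y^{1-\theta}\quad\text{for all }y>0 .
\end{equation}
We use the standard theorems on regular variation from \cite[Chapter~1]{BGT87}. For $0<\theta\le1$, condition \eqref{eq:RV} is equivalent to
\begin{equation}\label{eq:RV2}
 z\wt h(z)\to\theta\quad\text{as }z\searrow0 .
\end{equation}
To see this, let $\Theta(z)=1-\wt\eta_0(z)=z\wt H(z)$. By Karamata's Tauberian theorem, \eqref{eq:RV} says that $\Theta$ varies regularly at zero with index $\theta$. Since $\Theta'$ is monotone, this holds if and only if $z\Theta'/\Theta\to\theta$. Finally, $\wt h\sim\Theta'/\Theta$ by \eqref{eq:ren}.

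Condition \eqref{eq:RV2} gives the weak convergence of $h(t\,\cdot)$. To exclude oscillations we need the following classical bound (compare \cite{Pi68}), which is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:four}
If \eqref{eq:RV} holds with $0<\theta\le1$, there are $c,\xi_0>0$ such that $|1-\wh G(\xi)|\ge c|\xi|\,m(1/|\xi|)$ for $0<|\xi|\le\xi_0$.
\end{lemma}

\begin{proposition}\label{prop:strong}
If \eqref{eq:RV} holds with $0<\theta\le1$, then $\int_0^t|h-\theta|=o(t)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $k_t(y)=(h(ty)-\theta)\one_{[0,1]}(y)$. By \eqref{eq:RV2} and the continuity theorem for Laplace transforms, $h(ty)\dd y\to\theta\dd y$ vaguely on $[0,\infty)$. Thus $k_t$ is bounded in $L^1$ and $\wh k_t\to0$ pointwise. In particular $\int k_t\to0$, so it suffices to show that $\int(k_t)_+\to0$.

Fix $\eps>0$ and an integer $j>1/\theta$, and put
\[
 M=\lceil\eps t/m(t)\rceil,\qquad V=\frac1M\sum_{n=0}^{M-1}G^{*n},\qquad
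 W=G^{*M}*V^{*j},\qquad W_t(y)=tW(ty).
\]
For large $t$ we have $t^{\theta/2}\le M\le2\eps t/m(t)$. The probability density $W$ is a convex combination of powers $G^{*n}$ with $n\le(j+1)M$. Since $U-U*G^{*n}=\sum_{i<n}G^{*i}$, the measure $U-U*W$ is positive, with mass at most $(j+1)M$. By \eqref{eq:ren} and $\int_0^tx\eta_0\le m(t)$, we get $\int_0^t|h-h*W|\le2q(j+1)\eps t$. On $[0,1]$ we have $(h*W)(t\,\cdot)\le\theta+k_t*W_t$. Hence
\begin{equation}\label{eq:plus}
 \int(k_t)_+\le2q(j+1)\eps+\|k_t*W_t\|_{L^1(0,1)} .
\end{equation}

Write $G=G_1+G_2$ with $G_1,G_2\ge0$, $G_1\in L^2$ and $\|G_2\|_1\le1/2$. Let
\[
 W^0=(G^{*M}-G_2^{*M})*V^{*j},\qquad W^0_t(y)=tW^0(ty).
\]
Then $\|W_t-W^0_t\|_1\le2^{-M}$ and $|\wh{W^0}|\le|\wh V|^j\le1$. For $1\le|\xi|\le\xi_0t$, Lemma~\ref{lem:four} and Potter's bound $m(t)\le C|\xi|^{1-\theta/2}m(t/|\xi|)$ yield
\[
 |\wh V(\xi/t)|\le\frac2{M|1-\wh G(\xi/t)|}\le\frac C\eps\,|\xi|^{-\theta/2}.
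\]
As $j\theta>1$, dominated convergence shows that $\int_{|\xi|\le\xi_0t}|\wh k_t\wh{W^0_t}|^2\to0$. For the remaining frequencies, let $a=\max\{1/2,\sup_{|\xi|\ge\xi_0}|\wh G(\xi)|\}<1$. Then $|\wh{W^0}|\le Ma^{M-1}|\wh G_1|$ for $|\xi|\ge\xi_0$, so that
\[
 \int_{|\xi|\ge\xi_0t}|\wh k_t\wh{W^0_t}|^2\le CtM^2a^{2M}\to0 .
\]
By Plancherel's theorem $k_t*W^0_t\to0$ in $L^2$. Thus the last term in \eqref{eq:plus} tends to zero, and $\eps$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:dom}
Let $\eta_0\in\bbP$ and $0<\theta\le1$. Then $\eta(\tau)\to\eta^*_\theta$ in $L^1$ if and only if \eqref{eq:RV} holds.
\end{theorem}

\begin{proof}
Note that $d(x)=(h(x)-\theta)/(qx)$ for $x\ge1$. If \eqref{eq:RV} holds, Proposition~\ref{prop:strong} and \eqref{eq:loc} give convergence in $L^1(1,Y)$ for every $Y$. This implies convergence in $L^1$, since $\eta(\tau)$ and $\eta^*_\theta$ are probability densities. Conversely, convergence in $L^1$ and \eqref{eq:loc} give $\int_t^{2t}|h-\theta|=o(t)$. Then $\int_0^t|h-\theta|=o(t)$, and \eqref{eq:RV2} follows.
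\end{proof}

\section{Sharp convergence rates}\label{s:rate}

In this section $\theta=1$. We estimate in turn the trace, the $L^1$ distance, the masses that the solution gives to distant intervals, and the norm in $L^p_\gamma$.

\begin{definition}
A \emph{moderate rate} is a measurable function $r:[1,\infty)\to(0,\infty)$ such that $r(t)\to0$ as $t\to\infty$, and $r(s)\asymp r(t)$ uniformly for $1\le t\le s\le2t$.
\end{definition}

Such a function is bounded, and there is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
 r(s)\le C(t/s)^\kappa r(t)\quad\text{for }1\le s\le t .
\end{equation}
We fix a moderate rate $r$. Constants may depend on $\eta_0,Q,r,p,\gamma$, but not on the time or length variables.

\begin{proposition}\label{prop:trace}
If $tH(t)/m(t)=\cO(r(t))$, then
\begin{equation}\label{eq:T}
 \int_t^{2t}|d|\le Cr(t)\quad\text{for }t\ge1 .
\end{equation}
\end{proposition}

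\begin{proof}
Extend $r$ by $r(1)$ on $(0,1)$, and let $\bar G(x)=\int_x^\infty G$ for $x>0$. Since $H(x)\le\bar G(x)\le NH(x/N)$, we have
\begin{equation}\label{eq:Gbar}
 x\bar G(x)\le Cm(x)r(x)\le Cr(x)\int_0^x\bar G\quad\text{for }x>0 .
\end{equation}
In particular, the hypothesis also holds for the \emph{auxiliary problem} with initial density $G$ and polynomial $Q(u)=u$. Note that the hypothesis implies $tm'(t)/m(t)\to0$, hence \eqref{eq:RV} with $\theta=1$.

Let $k=h-1$ on $(0,\infty)$. From \eqref{eq:ren} and $U*\bar G=1$ we obtain
\[
 \bar G*k=f,\qquad f(x)=q\int_0^xy\eta_0(y)\dd y-\int_0^x\bar G .
\]
The function $G$ is the density of a sum $\Sigma$ of a random number, at most $N$, of independent variables $X_i$ with density $\eta_0$. Then $f(x)$ is the expectation of $\sum X_i\one_{\{X_i\le x\}}-\min(\Sigma,x)$, which vanishes when $\Sigma\le x$. Therefore $|f(x)|\le Nx\bar G(x)$.

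Multiply $\bar G*k=f$ by $x^{n-1}$, expand by the binomial formula, and apply the operator $F\mapsto U*F'$, which inverts convolution with $\bar G$. The result is
\begin{equation}\label{eq:leib}
 x^{n-1}k=U*(x^{n-1}f)'-\sum_{i=1}^{n-1}\binom{n-1}i\,U*(x^i\bar G)'*(x^{n-1-i}k).
\end{equation}
For $n\ge1$ and $t\ge1$ define
\begin{gather*}
 a_n(t)=t^{-n}\int_0^tx^{n-1}|k|,\qquad c_n(t)=t^{-n}\int_0^t|U*(x^n\bar G)'|,\\
 r_n(t)=\sup_{0<s\le t}(s/t)^{n/3}r(s).
\end{gather*}
We have $r_ir_j\le Cr_{i+j}$: of the two values of $s$, keep the larger one, and bound $r$ at the smaller one by $\sup r$.

Let $n\ge2$. Using the bound on $f$ and the inequalities $\int_0^tx^nG\le n\int_0^tx^{n-1}\bar G$ and $\int_0^tx^n\eta_0\le n\int_0^tx^{n-1}\bar G$, we see that $(x^{n-1}f)'$ and $(x^n\bar G)'$ have norms at most $C\int_0^tx^{n-1}\bar G$ in $L^1(0,t)$. By Lemma~\ref{lem:basic} and \eqref{eq:Gbar},
\[
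 t^{-n}U([0,t])\int_0^tx^{n-1}\bar G\le C\int_0^t\Bigl(\frac xt\Bigr)^{n-1}r(x)\frac{\mathrm dx}x
 \le Cr_n(t),
\]
since $n-1>n/3$. Thus \eqref{eq:leib} gives, with constants depending on $n$,
\begin{equation}\label{eq:rec}
 c_n\le Cr_n,\qquad a_n\le Cr_n+C\sum_{i=1}^{n-1}c_i\,a_{n-i}\qquad\text{for }n\ge2 .
\end{equation}

It remains to bound $a_1$ and $c_1$. Since $U*(x\bar G)'=1-(xG)*U$, the function $c_1$ is the function $a_1$ of the auxiliary problem. So $c_1(t)\to0$ by Proposition~\ref{prop:strong}. Splitting the integral at $t/2$ and using $r_2\le r_1$, we find
\[
 a_1(t)\le\tfrac12a_1(t/2)+2a_2(t)\le\tfrac12a_1(t/2)+Cr_1(t)+Cc_1(t)a_1(t).
\]
Hence $a_1(t)\le\frac35a_1(t/2)+Cr_1(t)$ for large $t$. Since $r_1(t/2)\le2^{1/3}r_1(t)$ and $\frac352^{1/3}<1$, iteration gives $a_1\le Cr_1$. The same conclusion for the auxiliary problem is $c_1\le Cr_1$. Now \eqref{eq:rec} gives $a_n\le Cr_n$ for every $n$, by induction. For $n\ge3\kappa$ we have $r_n\le Cr$, and so $\int_t^{2t}|d|\le Ca_n(2t)\le Cr(t)$.
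\end{proof}

From here up to Theorem~\ref{thm:main} we assume only \eqref{eq:T}. Let $\zeta_t(x)=t^{-1}\eta^*_1(x/t)$ be the self-similar solution, whose trace is $1/(qx)$, and let $b_t=\rho_t-\zeta_t$. By \eqref{eq:duh},
\begin{equation}\label{eq:b}
\begin{aligned}
 b_t&=b_1+\int_1^tg_s\dd s-\one_{[1,t)}d,\\
 g_s&=d(s)T_sQ[\zeta_s]+\alpha(s)T_s\bigl(Q[\rho_s]-Q[\zeta_s]\bigr).
\end{aligned}
\end{equation}
Error terms will be measured by $\mu(s)=|d(s)|+r(s)/s$. In view of \eqref{eq:kappa} and \eqref{eq:T},
\begin{equation}\label{eq:mu}
 \alpha(s)r(s)\le C\mu(s),\qquad \int_1^ts^a\mu(s)\dd s\le C_at^ar(t)\quad\text{for }a>\kappa .
\end{equation}
We fix an exponent $K>\max\{\gamma,2\kappa+4\}$. The function $b_t$ may have no moment of order one. However, its negative part $v_t=(\zeta_t-\rho_t)_+$ is bounded by $\zeta_t$, and it carries half of the $L^1$ norm.

\begin{lemma}\label{lem:neg}
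For $t\ge1$ we have $\int x^Kv_t\le Ct^Kr(t)$ and $\|b_t\|_1\le Cr(t)$.
\end{lemma}

\begin{proof}
Since $\rho_s\ge\zeta_s-v_s\ge0$,
\[
 -g_s\le\frac1{qs}T_sQ[\zeta_s]-\alpha(s)T_sQ[\zeta_s-v_s]
 \le|d(s)|\,T_sQ[\zeta_s]+\frac1{qs}\,T_sQ'[\zeta_s]*v_s .
\]
The measure $T_sQ'[\zeta_s]$ has mass $q$, and its moment of order $K$ is $Cs^K$. Let $M(t)=\int x^Kv_t$. From \eqref{eq:b} on $[t,\infty)$ and $(x+z)^K\le2x^K+Cz^K$ we get
\[
 M(t)\le M(1)+\int_1^t\Bigl(Cs^K|d(s)|+\frac2sM(s)+Cs^{K-1}\|v_s\|_1\Bigr)\dd s .
\]
By \eqref{eq:loc} and \eqref{eq:T}, $\|v_s\|_1\le C_Yr(s)+(Ys)^{-K}M(s)$. For $Y$ large, the integrand is therefore at most $3M(s)/s+Cs^K\mu(s)$. Gronwall's lemma and \eqref{eq:mu} give
\[
 M(t)\le Ct^3\Bigl(1+\int_1^ts^{K-3}\mu(s)\dd s\Bigr)\le Ct^Kr(t).
\]
Finally $\int b_t=0$, so that $\|b_t\|_1=2\|v_t\|_1\le2t^{-K}M(t)$.
\end{proof}

By Theorem~\ref{thm:dom}, $m$ is now slowly varying. Lemma~\ref{lem:basic} and Potter's bound imply that, for $\eps>0$ and $1\le s\le t$,
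\begin{equation}\label{eq:nu}
 c_\eps\Bigl(\frac ts\Bigr)^{1-\eps}\le\frac{\nu(t)}{\nu(s)}\le C\,\frac ts,
 \qquad \int x^{1/2}\rho_s(x)\dd x\le Cs^{1/2}.
\end{equation}

To study weighted norms we fix a length $L\ge1$, and we observe the solution at all times $s\le L$ on this one scale. Let
\begin{gather*}
 \omega(x)=\min\{(x/L)^K,(x/L)^\gamma\},\qquad
 \|f\|_X=\Bigl(\sum_{j\in\mathbb Z}\Bigl(\int_{jL}^{(j+1)L}|f|\Bigr)^p\Bigr)^{1/p},\\
 Pf=\Bigl(\int(1-|x/L-j|)_+\,f(x)\dd x\Bigr)_{j\in\mathbb Z}.
\end{gather*}
The weight $\omega$ is nondecreasing, and $\omega(ax)\le a^K\omega(x)$ for $a\ge1$. The following bounds are immediate from the definitions, for $z\ge0$:
\begin{equation}\label{eq:X}
\begin{gathered}
 \|f\|_X\le\min\{\|f\|_1,\,L^{1-1/p}\|f\|_p\},\qquad \|T_zf\|_X\le2\|f\|_X,\\
 \|Pf\|_{\ell^p}\le2\|f\|_X,\qquad \|f\|_X\le2\|P|f|\|_{\ell^p},\\
 \|P(T_zf-f)\|_{\ell^p}\le C\min\{1,z/L\}\|f\|_X .
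\end{gathered}
\end{equation}
All constants below are independent of $L$. The next lemma, proved in Appendix~\ref{app:B}, says that for $s\ll L$ the nonlinearity acts on this scale as multiplication by $q\alpha=\nu'/\nu$.

\begin{lemma}\label{lem:nonlin}
For almost all $s\in[1,L]$,
\begin{align*}
 \|P(\omega g_s)-q\alpha(s)P(\omega b_s)\|_{\ell^p}
 &\le C\alpha(s)(s/L)^{1/4}\|\omega b_s\|_X+C(s/L)^{K/2}\mu(s),\\
 \|\omega g_s\|_X&\le C\alpha(s)\|\omega b_s\|_X+C(s/L)^{K/2}\mu(s).
\end{align*}
\end{lemma}

This gives an estimate that holds both forward and backward in time.

\begin{lemma}\label{lem:B}
Let $B(s)=\|\omega b_s\|_X\,\nu(L)/\nu(s)$. If $t\le L$ and $s,s'\in[1,t]$, then
\[
 B(s)\le CB(s')+C(t/L)\,r(L).
\]
\end{lemma}

Here and in the next lemma we assume $\eta_0\in L^p_\gamma$, so that $B$ is bounded on $[1,L]$ by Proposition~\ref{prop:GM}.

\begin{proof}
Let $J(s)=P(\omega b_s)\,\nu(L)/\nu(s)$. Since $|b_s|=b_s+2v_s$ and $\|\omega v_s\|_1\le C(s/L)^Kr(s)$, the bounds \eqref{eq:nu} and \eqref{eq:X} show that
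\begin{equation}\label{eq:JB}
 \tfrac12\|J(s)\|_{\ell^p}\le B(s)\le2\|J(s)\|_{\ell^p}+C(s/L)^{K-1}r(s).
\end{equation}
By \eqref{eq:b}, the derivative of $P(\omega b_s)$ equals $P(\omega g_s)$ up to a term of norm at most $(s/L)^K|d(s)|$. Thus Lemma~\ref{lem:nonlin}, \eqref{eq:JB} and \eqref{eq:mu} give
\[
 \|J'(s)\|_{\ell^p}\le C\alpha(s)(s/L)^{1/4}\|J(s)\|_{\ell^p}+C(s/L)^{K/2-1}\mu(s).
\]
By \eqref{eq:duh}, $\int_1^L\alpha(s)(s/L)^{1/4}\dd s\le C$. By \eqref{eq:mu},
\[
 \int_1^t(s/L)^{K/2-1}\mu(s)\dd s\le\frac tL\int_1^L(s/L)^{K/2-2}\mu(s)\dd s\le C\,\frac tL\,r(L).
\]
Gronwall's lemma, applied in either direction of time, proves the claim for $\|J\|_{\ell^p}$. The last term in \eqref{eq:JB} is at most $C(t/L)r(L)$, so the claim holds for $B$.
\end{proof}

The integration in time in \eqref{eq:b} allows us to pass from the norm of $X$ to that of $L^p$. Recall that $\Delta(t)=\|\eta(\tau)-\eta^*_1\|_{p,\gamma}$.

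\begin{lemma}\label{lem:smooth}
Assume that $B(s)\le C_0r(L)$ on $[1,L]$. Then, for $1\le t\le L$,
\[
 L^{1-1/p}\Bigl\|\omega\int_1^t|g_s|\dd s\Bigr\|_p
 \le C\,(t/L)^{1/(2p)}\,r(L)\Bigl(1+\sup_{1\le u\le t}\Delta(u)\Bigr),
\]
where $C$ depends on $C_0$.
\end{lemma}

\begin{proof}
Consider an interval $I=[u,u']\subset[1,t]$ with $u'\le2u$. For $s\in I$ we have
\[
 \zeta_s\le Z:=Cu^{-1}\e^{-cx/u}\one_{[u,\infty)},\qquad
 |b_s|\le V:=|b_u|+\int_I|g_\sigma|\dd\sigma .
\]
Since $\|g_s\|_1\le|d(s)|+q\alpha(s)\|b_s\|_1$, we have $\|V\|_1\le Cr(u)$. Put $\beta=(u/L)^{1-1/(2p)}r(L)$. By Lemma~\ref{lem:nonlin}, the hypothesis, \eqref{eq:nu} and \eqref{eq:kappa},
\[
 \|\omega V\|_X\le C\sup_{s\in I}\|\omega b_s\|_X+C(u/L)^{K/2}r(u)\le C\beta .
\]
The function $W=Q[Z+V]-Q[Z]$ is a finite sum of convolution products, each with at least one factor $V$. As $\omega(x_1+\dots+x_j)\le j^K\sum_i\omega(x_i)$, we obtain
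\[
 \|\omega W\|_X\le C\|\omega V\|_X+C\|V\|_1\|\omega Z\|_1\le C\beta .
\]
Moreover $\omega(x+s)\le3^K\omega(x)$ for $x\ge u$ and $s\in I$. So \eqref{eq:b} gives
\[
 \omega\int_I|g_s|\dd s\le C\,(\one_I|d|)*(\omega Q[Z])+C\,(\one_I\alpha)*(\omega W).
\]
The first term has $L^p$ norm at most $Cr(u)(u/L)^Ku^{1/p-1}\le Cu^{1/p-1}\beta$. For the second one we use that $\|A*f\|_p\le2\|A\|_p\|f\|_X$ when $A$ is supported in $[0,L]$. (Cut $f$ at the multiples of $L$; at each point at most two of the resulting convolutions are nonzero.) Since $\alpha=\rho_u$ on $I$, we have $\|\one_I\alpha\|_p\le Cu^{1/p-1}(1+\Delta(u))$. Altogether,
\[
 L^{1-1/p}\Bigl\|\omega\int_I|g_s|\dd s\Bigr\|_p\le C(u/L)^{1/(2p)}r(L)(1+\Delta(u)).
\]
It remains to sum over the intervals $[2^{-i-1}t,2^{-i}t]\cap[1,t]$, $i\ge0$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
Let $p,\gamma$ satisfy \eqref{eq:pg}, let $\eta_0\in\bbP\cap L^p_\gamma$, and let $\cE$ be defined by \eqref{eq:E}. For every moderate rate $r$, the following statements hold as $t\to\infty$.\\
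{\bf a)} $\Delta=\cO(r)$ if and only if $\cE=\cO(r)$.\\
{\bf b)} $\Delta=o(r)$ if and only if $\cE=o(r)$. Likewise, $\Delta\to0$ if and only if $\cE\to0$.\\
{\bf c)} If $\cE\asymp r$, then $\Delta\asymp r$.
\end{theorem}

\begin{remarks}\mbox{}\\
{\bf 1.} One always has $\cE(s)\le C\cE(t)$ for $t\le s\le2t$. Hence $\Delta\asymp\cE$ as soon as $\cE\to0$ and $\cE(2t)\ge c\,\cE(t)$. For instance, $\|\eta(\tau)-\eta^*_1\|_1\asymp\e^{-(a-1)\tau}$ if $H(x)\asymp x^{-a}$ with $a>1$, and $\|\eta(\tau)-\eta^*_1\|_1\asymp1/\tau$ if $H(x)\asymp1/x$.\\
{\bf 2.} The relation $\Delta\asymp\cE$ cannot hold for all data, in either direction. If $\eta_0=\eta^*_1$, then $\Delta=0<\cE$. If $\eta_0$ has compact support, then $\cE=0<\Delta$ for large $t$, by Theorem~\ref{thm:compact}.
\end{remarks}

\begin{proof}
By scaling and Lemma~\ref{lem:basic},
\begin{gather}
 \cE(L)\asymp L^{1-1/p}\|\one_{[L,\infty)}\omega\eta_0\|_p+\nu(L)\|\one_{[L,\infty)}\omega\eta_0\|_X,
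 \label{eq:EL}\\
 L^{1-1/p}\|\omega b_t\|_p\le(t/L)^{\gamma-1+1/p}\Delta(t)\le\Delta(t)\quad\text{for }t\le L,
 \label{eq:DL}
\end{gather}
with equality in \eqref{eq:DL} if $t=L$. The contribution of $\eta^*_1$ to $b_1=\eta_0-\eta^*_1$ is negligible, since
\begin{equation}\label{eq:star}
 L^{1-1/p}\|\omega\eta^*_1\|_p+\nu(L)\|\omega\eta^*_1\|_X\le CL^{1-K}\le Cr(L)/L .
\end{equation}

Assume first that $\cE=\cO(r)$. H\"older's inequality and \eqref{eq:pg} give $tH(t)/m(t)\le C\cE(t)$. Thus \eqref{eq:T} holds by Proposition~\ref{prop:trace}, and also
\[
 \nu(L)\int_1^L\omega\eta_0\le\frac{CL^{1-K}}{m(L)}\int_0^Lx^{K-1}H
 \le CL^{1-K}\Bigl(1+\int_1^Lx^{K-2}r(x)\dd x\Bigr)\le Cr(L).
\]
With \eqref{eq:EL} and \eqref{eq:star} this shows that $B(1)\le Cr(L)$. Hence $B\le Cr(L)$ on $[1,L]$ by Lemma~\ref{lem:B}. We now use \eqref{eq:b} on $[L,\infty)$ and Lemma~\ref{lem:smooth}, both with $t=L$, and obtain
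\[
 \Delta(L)\le Cr(L)\Bigl(1+\sup_{1\le u\le L}\Delta(u)\Bigr)\quad\text{for all }L\ge1 .
\]
Since $\Delta$ is continuous and $r\to0$, it follows that $\Delta$ is bounded, and then that $\Delta=\cO(r)$.

Assume conversely that $\Delta=\cO(r)$. Then \eqref{eq:T} holds by \eqref{eq:loc}. From \eqref{eq:nu}, \eqref{eq:X} and \eqref{eq:DL} we get $B(t)\le C(L/t)\Delta(t)$ for $t\le L$. Lemma~\ref{lem:B} therefore gives $B\le Cr(L)$ on $[1,L]$, as well as
\[
 B(1)\le C(L/t)\Delta(t)+C(t/L)r(L).
\]
In view of \eqref{eq:star}, this bounds the second term in \eqref{eq:EL}. For the first term we write $\eta_0=\eta^*_1+b_t-\int_1^tg_s\dd s$ on $[L,\infty)$, and we apply \eqref{eq:star}, \eqref{eq:DL} and Lemma~\ref{lem:smooth}. We arrive at
\begin{equation}\label{eq:lower}
 \cE(L)\le C(L/t)\Delta(t)+C(t/L)^{1/(2p)}r(L)\quad\text{for }1\le t\le L .
\end{equation}
The choice $t=L$ completes the proof of {\bf a)}. If $\cE\asymp r$, then $\Delta=\cO(r)$, so \eqref{eq:lower} holds. Take $L=Yt$ with a constant $Y$ so large that the last term is at most $\cE(L)/2$. This gives $\Delta(t)\ge c\,r(t)$, which proves {\bf c)}.

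Finally, every bounded function $f\ge0$ that tends to zero lies below a moderate rate, namely
\begin{equation}\label{eq:env}
 \bar f(t)=\sup_{s\ge1}\,\min\{1,s/t\}\,(f(s)+1/s).
\end{equation}
Let $r$ be a moderate rate or the constant $1$. If one of $\Delta,\cE$ equals $fr$ with $f\to0$, then the other one is $\cO(\bar fr)$ by {\bf a)}. This proves {\bf b)}.
\end{proof}

\begin{corollary}
Let $p,\gamma$ satisfy \eqref{eq:pg}, and put $a=\gamma-2+1/p$.\\
{\bf a)} If $a\ge0$, then $\|\eta(\tau)-\eta^*_1\|_{p,\gamma}=o(\e^{-a\tau})$ for every $\eta_0\in\bbP\cap L^p_\gamma$.\\
{\bf b)} If $a\ge0$ and $0<\eps(t)\to0$, there is $\eta_0\in\bbP\cap L^p_\gamma$ for which even $\|\eta(\tau)-\eta^*_1\|_1$ is not $\cO(\eps(t)t^{-a})$.\\
{\bf c)} If $a<0$, some solutions in $\bbP\cap L^p_\gamma$ do not converge to $\eta^*_1$.
\end{corollary}

\begin{proof}
By H\"older's inequality and $m(t)\ge1$,
\[
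 \cE(t)\le Ct\|S_\tau\eta_0\|_{p,\gamma}=Ct^{-a}\|\one_{[t,\infty)}\eta_0\|_{p,\gamma}=o(t^{-a}),
\]
which gives {\bf a)}. For {\bf b)} we may assume, by \eqref{eq:env}, that $\eps$ is a moderate rate. Choose $t_i\to\infty$ with $\eps(t_i)\le4^{-i}$, and let $\eta_0=c\sum_i2^{-i}t_i^{-a-2}\one_{[t_i,2t_i]}$. This density lies in $L^p_\gamma$ and has finite mean, and $t_iH(t_i)\ge c\,2^{-i}t_i^{-a}$. Now apply Theorem~\ref{thm:main} in $L^1$. For {\bf c)}, take $\eta_0=\eta^*_\theta$ with $\max\{0,1+a\}<\theta<1$.
\end{proof}

\section{Subexponential and faster rates}\label{s:fast}

In this section $0<\theta\le1$, and we consider situations in which $d=\alpha-\frac\theta qw^*$ is integrable. Let $\varrho=\delta-\exp[-\theta w^*]$. This is the steady state $\eta^*_\theta$ of the model $Q(u)=u$, so it belongs to $\bbP$ and obeys the bounds of Proposition~\ref{prop:GM}. By part {\bf c)} of that proposition,
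\begin{equation}\label{eq:sigma}
 \eta^*_\theta=\Psi[\varrho],\qquad\eta(\tau)=\Psi[\sigma_\tau],\qquad
 \sigma_\tau=\varrho+(\delta-\varrho)*(\delta-\exp[-qS_\tau d]).
\end{equation}
The next lemma adapts the argument of \cite[Proposition~5.3]{GaM03}.

\begin{lemma}\label{lem:lip}
If $\varrho$ and $d$ belong to $L^p_\gamma$, then $\|\sigma_\tau\|_1\to1$, and $\|\eta(\tau)-\eta^*_\theta\|_{p,\gamma}\le C\|S_\tau d\|_{p,\gamma}$ for large $\tau$.
\end{lemma}

\begin{proof}
By Young's inequality,
\[
 \|f_1*\dots*f_j\|_{p,\gamma}\le j^\gamma\sum_i\|f_i\|_{p,\gamma}\prod_{l\ne i}\|f_l\|_1 .
\]
Since $\|S_\tau d\|_{p,\gamma}\to0$, this gives $\|\sigma_\tau-\varrho\|_{p,\gamma}\le C\|S_\tau d\|_{p,\gamma}$. Fix $R_1\in(1,R)$. For large $\tau$ we have $\|\sigma_\tau\|_1\le R_1$, hence $\|\sigma_\tau^{*j}-\varrho^{*j}\|_{p,\gamma}\le Cj^{\gamma+2}R_1^j\|S_\tau d\|_{p,\gamma}$. Multiply by the coefficients of $\Psi$ and sum over $j$.
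\end{proof}

\begin{definition}
A positive function $r$ on $[0,\infty)$ is a \emph{subexponential rate} if $r(t)=\pi((t,\infty))$ for a probability measure $\pi$ on $[0,\infty)$ with $\pi^{*2}((t,\infty))\sim2r(t)$, and if $\sum_{i\ge0}r(2^it)\le Cr(t)$ for $t\ge1$.
\end{definition}

Examples are $(1+t)^{-a}$ for $a>0$ and $\exp(-t^a)$ for $0<a<1$. Every such function satisfies $r(t-1)\sim r(t)$ and $\e^{\eps t}r(t)\to\infty$ for all $\eps>0$, see \cite[Chapters~2 and~3]{FKZ13}.

Let $\cW=\C\delta+L^1(\R_+)$, with the total variation norm. The characters of this convolution algebra are the maps $f\mapsto\wt f(z)$, where $z\in\Omega=\{\Re z\ge0\}\cup\{\infty\}$, see \cite{GRS64}. Given a subexponential rate $r$, let $\cA$ be the space of all $f\in\cW$ such that
\[
 \|f\|_\cA=\|f\|_\cW+\sup_{t>0}\frac1{r(t)}\int_t^\infty|f|<\infty .
\]
Results of the following type are well known \cite{CNW73,Gr87}; a proof is given in Appendix~\ref{app:C}.

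\begin{lemma}\label{lem:alg}
The space $\cA$ is a Banach algebra for an equivalent norm.\\
{\bf a)} If $f\in\cA$, every power series in $f$ whose radius of convergence exceeds $\|f\|_\cW$ converges in $\cA$.\\
{\bf b)} The spectrum of $f$ in $\cA$ is $\wt f(\Omega)$.\\
{\bf c)} The function $d$ belongs to $\cA$ if and only if $\exp[-qd]$ is an invertible element of $\cA$.
\end{lemma}

For $x>0$ we define
\[
 H_\theta(x)=x^{\theta-1}-\int_0^x(x-y)^{\theta-1}\eta_0(y)\dd y .
\]
Up to a constant factor, this is the derivative of order $1-\theta$ of $H$. In particular $H_1=H$.

\begin{theorem}\label{thm:subexp}
Let $\eta_0\in\bbP$, $0<\theta\le1$, and let $r$ be a subexponential rate. If $\theta<1$, assume that $t^{-\theta}=\cO(r(t))$. Then $\|\eta(\tau)-\eta^*_\theta\|_1=\cO(r(t))$ if and only if
\begin{equation}\label{eq:Htheta}
 \int_t^\infty|H_\theta|=\cO(r(t))\qquad\text{and}\qquad\int_0^\infty H_\theta\ne0 .
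\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:loc}, summed over dyadic intervals, and by Lemma~\ref{lem:lip}, the distance is $\cO(r)$ if and only if $d\in\cA$. Note that $\varrho\in\cA$.

We first check that either condition implies $\eta_0\in\cA$. If $d\in\cA$, fix $\tau$ such that $\|\sigma_\tau\|_1<R$. By \eqref{eq:sigma}, $t^{-1}\sigma_\tau(\cdot/t)\in\cA$, because $t^{-1}\varrho(\cdot/t)$ and $\one_{[t,\infty)}d$ lie in $\cA$. Thus $\rho_t\in\cA$ by Lemma~\ref{lem:alg}, and $\eta_0\le\rho_t$ on $[t,\infty)$ by \eqref{eq:GM}. If \eqref{eq:Htheta} holds, we use $H(t)\le\int_{t-1}^\infty H$ when $\theta=1$, and when $\theta<1$ we use
\[
 \frac{t^\theta}\theta H(t)\le\int_0^t(t-y)^{\theta-1}H(y)\dd y=\int_0^tH_\theta\le C .
\]

We may therefore assume that $\eta_0\in\cA$. Its spectrum lies in $\{|u|<1\}\cup\{1\}$, so $\chi[\eta_0]$ is invertible in $\cA$ by the holomorphic functional calculus. Let $F=(\delta-\eta_0)*\exp[\theta w^*]$. Since $\exp[-qd]=\chi[\eta_0]*F$, we have $d\in\cA$ if and only if $F$ is an invertible element of $\cA$. With $D=x^{\theta-1}*(\delta-\varrho)$,
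\begin{equation}\label{eq:F}
 F*(\delta-\varrho)=\delta-\eta_0,\qquad F*D=H_\theta .
\end{equation}
Comparing logarithmic derivatives, we find a constant $c>0$ such that
\[
 \wt D(z)=\Gamma(\theta)z^{-\theta}\e^{-\theta\wt w^*(z)}
 =c\exp\Bigl(-\theta\int_0^1\frac{1-\e^{-zx}}x\dd x\Bigr).
\]
Thus $D/c$ is an infinitely divisible probability density with finite exponential moments. In particular $D\in\cA$ and $\wt D(0)\ne0$. If $F$ is invertible in $\cA$, then \eqref{eq:Htheta} follows from \eqref{eq:F}.

Assume conversely \eqref{eq:Htheta}. The functions $\wt D$ and $1-\wt\varrho$ have no common zero in $\Omega$, so $f_1*D+f_2*(\delta-\varrho)=\delta$ for some $f_1,f_2\in\cW$. Replace $f_1,f_2$ by close approximations with compact support. The left-hand side becomes an element $A\in\cA$, which is invertible by Lemma~\ref{lem:alg}. By \eqref{eq:F}, $F*A\in\cA$, hence $F\in\cA$. The first identity in \eqref{eq:F} shows that $\wt F\ne0$ on $\Omega\setminus\{0\}$, and the second one that $\wt F(0)\ne0$. Thus $F$ is invertible.
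\end{proof}

On the exponential scale in $t$, the rate is governed by the complex roots of $Q(\wt\eta_0(z))=1$.

\begin{theorem}\label{thm:compact}
Let $\eta_0\in\bbP$.\\
{\bf a)} One has $\|\eta(\tau)-\eta^*_1\|_1=\cO(\e^{-\lambda t})$ for some $\lambda>0$ if and only if $\int\e^{ax}\eta_0(x)\dd x<\infty$ for some $a>0$.\\
{\bf b)} Let $\eta_0\in L^p$ have compact support. Then the meromorphic function $\wt\eta_0'/(1-Q(\wt\eta_0))$ has nonzero poles, and their real parts have a maximum $-\lambda<0$. Let $n$ be the largest order of a pole with real part $-\lambda$. Then, for every $\gamma$ satisfying \eqref{eq:pg},
\[
 \|\eta(\tau)-\eta^*_1\|_{p,\gamma}\asymp t^{\,n-1-1/p}\,\e^{-\lambda t}\quad\text{as }t=\e^\tau\to\infty .
\]
If $1-Q$ has only simple roots, as for $Q(u)=u^2$, then $n=1$.
\end{theorem}

\begin{proof}
Assume that $\int\e^{ax}\eta_0<\infty$. By \eqref{eq:ren}, $\wt h$ is meromorphic for $\Re z>-a$. If $0<\lambda'<a$, the Riemann-Lebesgue lemma shows that $\wt G(z)\to0$ as $|z|\to\infty$ in $\Re z\ge-\lambda'$, so $1-\wt G$ has finitely many zeros there. The only one with $\Re z\ge0$ is the origin, where $\wt h$ has a simple pole with residue $1$. Choose $\lambda'$ such that no zero has real part $-\lambda'$. By Wiener's lemma, $1/(1-\wt G)$ coincides on the line $\Re z=-\lambda'$ with the transform of a measure $U_1$ on $\R$ such that $\e^{\lambda'x}U_1$ is finite. Then
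\begin{equation}\label{eq:res}
 h(x)-1=\sum_{-\lambda'<\Re z<0}\mathrm{Res}_z\bigl(\wt h(z)\e^{zx}\bigr)+h_1(x),
 \qquad h_1=q\,(x\eta_0)*U_1 .
\end{equation}
Indeed, after convolution with any $\varphi\in C_c^\infty(\R)$, this identity is obtained by moving the line of integration in the inversion formula from $\Re z=1$ to $\Re z=-\lambda'$, which the rapid decay of $\wt\varphi$ permits. For small $\lambda'$ the sum is empty and $\e^{\lambda'x}h_1\in L^1$. So Lemma~\ref{lem:lip} gives one implication in {\bf a)}.

Conversely, exponential convergence and \eqref{eq:loc} imply that $d$ has an exponential moment. Fix $\tau$ such that $\|\sigma_\tau\|_1<R$. By \eqref{eq:sigma} and dominated convergence, $\|\e^{\eps y}\sigma_\tau\|_1<R$ for small $\eps>0$. Then $\e^{\eps y}\eta(\tau)=\Psi[\e^{\eps y}\sigma_\tau]\in L^1$. Since $\eta_0\le\rho_t$ on $[t,\infty)$, this proves {\bf a)}.

Let now $\eta_0$ have compact support. Then $1-\wt\eta_0$ is entire of exponential type. If its simple zero at the origin were the only one, Hadamard's theorem would give $1-\wt\eta_0(z)=c_1z\e^{c_2z}$, which is unbounded on the imaginary axis. So there are other zeros. Suppose that $u_0$ is a root of $1-Q$ of multiplicity $i$, and that $\wt\eta_0-u_0$ vanishes to order $j\ge1$ at some point. Then $\wt h$ has there a pole of order $ij-j+1\ge1$. This proves the claims about the poles.

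Take $\lambda'>\lambda$ so close to $\lambda$ that only poles with real part $-\lambda$ occur in \eqref{eq:res}. Then
\[
 h(x)-1=x^{n-1}\e^{-\lambda x}\bigl(\Pi(x)+\cO(1/x)\bigr)+h_1(x),\qquad\e^{\lambda'x}h_1\in L^p,
\]
where $\Pi$ is a nonzero finite sum of terms $c_l\e^{\ii\xi_lx}$ with real $\xi_l$. Translations preserve the moduli $|c_l|$. By the equivalence of norms in finite dimension, $\|\Pi\|_{L^p(t,t+1)}\ge c>0$ for all $t$. Since $(S_\tau d)(y)=(h(ty)-1)/(qy)$, both $\|S_\tau d\|_{L^p(1,2)}$ and $\|S_\tau d\|_{p,\gamma}$ are of exact order $t^{n-1-1/p}\e^{-\lambda t}$. The first norm bounds the distance from below, because $\eta(\tau)-\eta^*_1=S_\tau d$ on $[1,2]$. The second one bounds it from above, by Lemma~\ref{lem:lip}.
\end{proof}

\appendix

\section{A lower bound on the Fourier transform}\label{app:A}

We prove Lemma~\ref{lem:four}. Since $1-\wh G\sim q(1-\wh\eta_0)$ at the origin, it suffices to consider $\eta_0$, and by symmetry $\xi>0$. For $Y>0$, an integration by parts gives
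\[
 \Bigl|1-\wh\eta_0(\xi)-\ii\xi\int_0^{Y/\xi}\e^{-\ii\xi x}H(x)\dd x\Bigr|
 \le2H(Y/\xi)\le\frac{2\xi}Y\,m(Y/\xi).
\]
As $\xi\to0$, the measures with distribution functions $y\mapsto m(y/\xi)/m(1/\xi)$ converge weakly on $[0,Y]$. The limit $\pi$ is $(1-\theta)y^{-\theta}\dd y$ if $\theta<1$, and $\delta$ if $\theta=1$. Hence
\[
 \liminf_{\xi\searrow0}\frac{|1-\wh\eta_0(\xi)|}{\xi\,m(1/\xi)}
 \ge\Bigl|\int_{[0,Y]}\e^{-\ii y}\pi(\mathrm dy)\Bigr|-2Y^{-\theta}.
\]
The right-hand side tends to $\Gamma(2-\theta)>0$ as $Y\to\infty$.\qed

\section{The nonlinearity on a large scale}\label{app:B}

We prove Lemma~\ref{lem:nonlin}. The term $d(s)\,\omega T_sQ[\zeta_s]$ of $\omega g_s$ has $L^1$ norm at most $C(s/L)^K|d(s)|$, which is admissible. To treat the other term we drop the index $s$ from $\rho,\zeta,b$, and we single out the largest of the $j$ merging intervals. Write $x'=(x_2,\dots,x_j)$ and $z=s+x_2+\dots+x_j$, and let $\Lambda$ be the set where all $x_i<x$. By symmetry, for every test function $\varphi$,
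\begin{multline*}
 \int\varphi\,\omega\,T_s(\rho^{*j}-\zeta^{*j})
 =j\int_\Lambda(\varphi\omega)(x+z)\Bigl\{b(x)\rho^{\otimes(j-1)}(x')\\
 +\zeta(x)\bigl(\rho^{\otimes(j-1)}-\zeta^{\otimes(j-1)}\bigr)(x')\Bigr\}\dd x\dd x' .
\end{multline*}
For $j=1$ there is no variable $x'$, and the second term is absent. On $\Lambda$ we have $z\le Nx$, because $x\ge s$. Hence $0\le\omega(x+z)-\omega(x)\le C(z/x)\omega(x)\le C\omega(x)$ there. By Lemma~\ref{lem:neg}, the second term in braces thus contributes a function of $L^1$ norm at most $C\|\omega\zeta\|_1\|b\|_1\le C(s/L)^Kr(s)$.

For the first term, let $\ell=\sqrt{sL}$. We claim that
\begin{equation}\label{eq:comm}
 |\one_\Lambda\,\omega(x+z)-\omega(x)|\le C(z/\ell)^{1/2}\omega(x)+C(s/L)^{K/2}.
\end{equation}
If $x\le\ell$, the left-hand side is at most $C\omega(\ell)=C(s/L)^{K/2}$. If $x>\ell$, then on $\Lambda$ we use $z/x\le\min\{N,z/\ell\}$. Outside $\Lambda$ the left-hand side equals $\omega(x)$, and $z\ge x>\ell$. This proves \eqref{eq:comm}.

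We now multiply by $p_j$ and sum over $j$. The variable $z$ is then distributed according to the positive measure $\pi=T_sQ'[\rho]$. It has mass $q$, and $\int z^{1/2}\pi(\mathrm dz)\le Cs^{1/2}$ by \eqref{eq:nu}. Minkowski's inequality, \eqref{eq:X} and \eqref{eq:comm} yield
\[
 \bigl\|\omega\,T_s(Q[\rho]-Q[\zeta])-(\omega b)*\pi\bigr\|_X
 \le C(s/L)^{1/4}\|\omega b\|_X+C(s/L)^{K/2}r(s).
\]
Using \eqref{eq:X} again, we also have
\[
 \|(\omega b)*\pi\|_X\le2q\|\omega b\|_X,\qquad
 \|P((\omega b)*\pi)-qP(\omega b)\|_{\ell^p}\le C(s/L)^{1/2}\|\omega b\|_X .
\]
Both estimates of the lemma follow after multiplication by $\alpha(s)$, since $\alpha r\le C\mu$.\qed

\section{An algebra of measures with prescribed tails}\label{app:C}

We prove Lemma~\ref{lem:alg}. We use Kesten's bound, together with the invariance of subexponentiality under tail equivalence \cite[Chapter~3]{FKZ13}. They state that, if $\pi$ is the probability measure on $[0,\infty)$ with tail $\min\{1,Ar(t)\}$, where $A\ge1$, then for each $\eps>0$
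\[
 \pi^{*n}((t,\infty))\le C_{A,\eps}(1+\eps)^nr(t)\quad\text{for all }n\ge1,\ t\ge0 .
\]
If $\|f\|_\cA\le1$, then $|f|$, completed to a probability measure by an atom at zero, is stochastically dominated by $\pi$ with $A=1$. The case $n=2$ thus shows that convolution is continuous on $\cA$, and completeness is clear. For any nonzero $f\in\cA$, the measure $|f|/\|f\|_\cW$ is stochastically dominated by $\pi$ for a suitable $A$. So the spectral radius of $f$ in $\cA$ is at most $\|f\|_\cW$, which proves {\bf a)}.

Suppose that $f\in\cA$ is invertible in $\cW$. Choose $f_1\in\cW$ with compact support such that $\|\delta-f*f_1\|_\cW<1$. By {\bf a)}, $f*f_1$ is invertible in $\cA$, hence so is $f$. The spectra in $\cA$ and $\cW$ therefore coincide, which proves {\bf b)}.

One implication in {\bf c)} is obvious. Assume that $F=\exp[-qd]$ is invertible in $\cA$. The path $\e^{-\lambda x}F$, $0\le\lambda\le\infty$, joins $F$ to $\delta$ within the invertible elements of the commutative algebra $\cW$. Hence $F$ is the exponential of some $f\in\cW$. The function $\wt f+q\wt d$ is continuous for $\Re z>0$ with values in $2\pi\ii\mathbb Z$, so it is constant, and $d\in L^1$. For large $t$, the element
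\[
 \exp[-q\one_{[t,\infty)}d]=F*\exp[q\one_{[1,t)}d]
\]
of $\cA$ is then at distance less than $1$ from $\delta$ in $\cW$. By {\bf a)}, its logarithmic series converges in $\cA$. Thus $d\in\cA$.\qed

\end{document}
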